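\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\gre}{\epsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\parskip=4pt
\baselineskip=14pt

\title[Belkale-Kumar rings]{Tensor factorizations and isomorphisms of Belkale-Kumar rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
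Evens and Graham described the Belkale-Kumar ring $(H^*(G/P),\odot_t)$ as an
extension of a degenerate ring $(H^*(G/P_K),\odot_0)$ by the ordinary
cohomology ring of $P_K/P$. We show that this extension is a tensor product,
and we determine its unique factorization into indecomposable algebras. For
simple $G$, the degenerate ring is indecomposable unless $G/P_K$ is the adjoint
variety of type $C_n$ or $G_2$. We also show that the degenerate graded ring
determines $P_K$ up to an automorphism of $G$. In particular, if $G$ is simple
without diagram automorphisms and $G/P$ is not cominuscule, the family
$\odot_t$ contains exactly $2^m$ graded algebras up to isomorphism, where
$m=\dim H^2(G/P)$.
\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

Fix a complex semisimple group $G$ with Dynkin diagram $S$. For $K\subset S$,
write $P_K$ for the standard parabolic subgroup whose Levi factor has diagram
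$K$. Let $P=P_I$ and $m=|S\setminus I|$. In their work on the eigenvalue
problem, Belkale and Kumar \cite{BK} placed the cup product of
$H^*(G/P)=H^*(G/P,\C)$ in a family of products $\odot_t$, indexed by
$t=(t_i)_{i\notin I}\in\C^m$. Put
$$
K=K(t)=I\cup\{i : t_i\neq 0\}.
$$
Evens and Graham \cite[Theorem 1.1]{EG2} proved that $(H^*(G/P),\odot_t)$
contains a copy of $H^*(P_K/P)$, and that dividing by the ideal generated by
the positive part of this copy gives $(H^*(G/P_K),\odot_0)$. Their proof
applies a Hochschild-Serre spectral sequence to the Lie algebra model of
\cite{EG1}.

This result leaves open whether the extension splits, whether its two pieces
can be broken up further, and whether different sets $K$ give different rings.
We answer these questions in turn. Schubert classes are denoted $\gre_w$.

\begin{Thm} \label{t.split}
For $t\in\C^m$ and $K=K(t)$, there is an isomorphism of graded algebras
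$$
(H^*(G/P_K),\odot_0)\otimes H^*(P_K/P)\longrightarrow (H^*(G/P),\odot_t)
$$
taking $\gre_u\otimes\gre_v$ to a nonzero multiple of $\gre_{uv}$. If
$t\in\{0,1\}^m$, the multiples equal $1$, and the isomorphism holds over $\Z$.
\end{Thm}

We call an algebra other than $\C$ \emph{indecomposable} if it is not a tensor
product of two algebras of smaller dimension. The factors are not assumed to be
graded. Throughout, the \emph{degree} of a class is half its cohomological
degree.

\begin{Thm} \label{t.factor}
(1) Let $G$ be simple and $K\neq S$. Then $(H^*(G/P_K),\odot_0)$ is
indecomposable, except when $G/P_K$ is the adjoint variety of type $C_n$
($n\ge2$) or $G_2$. In these cases it is
$\C[x]/(x^n)\otimes\C[y]/(y^2)$, with $\deg x=1$ and $\deg y=n$, where $n=3$
for $G_2$.
\par\noindent (2) For arbitrary $G$, $P$ and $t$, split the two factors in
Theorem \ref{t.split} according to the connected components of $S$ and of $K$,
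split the exceptional rings as in (1), and discard the factors equal to $\C$.
The result is a factorization of $(H^*(G/P),\odot_t)$ into indecomposable
algebras. Up to order, any other such factorization is its image under an
automorphism.
\end{Thm}

If $G/P$ is cominuscule, all the products $\odot_t$ coincide
\cite[Lemma 19]{BK}. In every other case the ring remembers the parameter.

\begin{Thm} \label{t.classify}
Let $G$ be simple, let $P\ne G$, and assume $G/P$ is not cominuscule. The graded
algebras $(H^*(G/P),\odot_s)$ and $(H^*(G/P),\odot_t)$ are isomorphic if and
only if
\par\noindent (a) an automorphism of the Dynkin diagram takes $K(s)$ to $K(t)$,
and
\par\noindent (b) the graded algebras $H^*(P_{K(s)}/P)$ and $H^*(P_{K(t)}/P)$
are isomorphic.
\end{Thm}

Thus in types $B_n$, $C_n$, $E_7$, $E_8$, $F_4$ and $G_2$ there are exactly
$2^m$ isomorphism classes. If $P$ is a Borel subgroup, (b) follows from (a),
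and the classes correspond to the subsets of $S$ up to symmetry. Condition (b)
concerns only ordinary cup products, and we do not analyze it further.

The numerical content of Theorem \ref{t.split} is the multiplicative formula for
structure constants of Richmond \cite[Theorem 1.1]{Ri} and Ressayre \cite{Re1},
from which it can be deduced; we give a short direct proof. The substance of
this paper lies in Theorems \ref{t.factor} and \ref{t.classify}. The formula of
Richmond and Ressayre goes on to factor each nonzero structure constant of
$\odot_0$ along any chain of parabolic subgroups. Theorem \ref{t.factor} shows
that for simple $G$ these further factorizations never come from
factorizations of the ring. Unique factorization and cancellation for
graded or local algebras go back to Body and Douglas \cite{BD} and to Horst
\cite{Ho}, and we reprove the version we need. We also use the multigrading of
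Ressayre and Richmond \cite{RR} and the horizontal Schubert classes of Robles
\cite{Ro}.

The hardest case of Theorem \ref{t.factor} is that of a maximal parabolic
subgroup, because the ring is usually far from being generated by its divisor
class. We use instead the subalgebra $\cO$ spanned by the classes all of whose
inversions have odd coefficient at the omitted simple root. The ring is a direct
sum of $\cO$-modules of equal dimension. A factorization forces at least two of
them to be free, and we show that this rarely happens.

Section \ref{s.prelim} collects the facts we use about $\odot_0$, and Section
\ref{s.split} proves Theorem \ref{t.split}. Section \ref{s.tensor} contains
generalities on tensor factorizations. Theorem \ref{t.factor} is proved in
Section \ref{s.indec} and Theorem \ref{t.classify} in Section \ref{s.iso}.

\section{Preliminaries} \label{s.prelim}

Let $\Phi\supset\Phi^+$ be the roots and the positive roots, $W$ the Weyl group,
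and $\rho$ the half sum of $\Phi^+$. For $i\in S$, let $\ga_i$, $s_i$,
$\omega_i$ and $h_i$ be the simple root, simple reflection, fundamental weight
and fundamental coweight. We number nodes as in Bourbaki, except in type $E_n$,
where we use a chain $1,\dots,n-1$ with a node $0$ attached to $3$. In types $D$
and $E$ the branch node is $c$, and the \emph{legs} are the components of
$S\setminus\{c\}$. The \emph{tip} of a leg is its node farthest from $c$.

Let $W^K$ be the set of minimal representatives of $W/W_K$, and put
$$
\Phi(w)=\Phi^+\cap w^{-1}(-\Phi^+),\qquad
\chi(w)=\sum_{\gb\in\Phi(w)}\gb=\rho-w^{-1}\rho .
$$
Recall that $\Phi(u)\subset\Phi(w)$ if and only if
$\ell(w)=\ell(wu^{-1})+\ell(u)$. The classes $\gre_w$, $w\in W^I$, form the basis
of $H^*(G/P)$ dual to the Schubert varieties $X_w$. If $c_{uv}^w$ are the
structure constants of the cup product, then
\begin{equation} \label{e.bk}
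\gre_u\odot_t\gre_v=\sum_w t^{\chi(w)-\chi(u)-\chi(v)}c_{uv}^w\,\gre_w,
\qquad t^\gamma=\prod_{i\notin I}t_i^{\gamma(h_i)} .
\end{equation}
All exponents are nonnegative when $c_{uv}^w\ne0$ (see \cite{BK} or \cite{EG1}).

\subsection{The degenerate ring}
Write $R=R_K$ for $(H^*(G/P_K),\odot_0)$. We denote its product by juxtaposition
and its structure constants by $\tilde c_{uv}^w$. The nodes of
$M=S\setminus K$ are called \emph{marks}, and $x_i=\gre_{s_i}$ for $i\in M$. Let
$\bar\gb$ be the class of a root $\gb$ modulo the span of the $\ga_k$, $k\in K$.
Let $\Psi$ be the set of nonzero classes of positive roots. For $w\in W^K$ define
$d(w)\in\N^\Psi$ by
$$
d_\nu(w)=|\{\gb\in\Phi(w):\bar\gb=\nu\}|.
$$
Let $L_K$ be the Levi factor of $P_K$ and $\fu$ the nilradical of its Lie
algebra. Write $\fu=\fu_w\oplus\fu^w$, where $\fu_w$ is the sum of the root
spaces for $\Phi(w)$ and $\fu^w$ is the sum of the others.

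\begin{Prop} \label{p.basic}
(1) $\tilde c_{uv}^w\neq0$ if and only if
$\fu=l\,\fu_u\oplus l'\fu_v\oplus\fu^w$ for general $l,l'\in L_K$.
\par\noindent (2) $\tilde c_{uv}^w$ equals $c_{uv}^w$ if $d(w)=d(u)+d(v)$, and is
zero otherwise.
\par\noindent (3) If $\tilde c_{uv}^w\ne0$, then $\Phi(u)\subset\Phi(w)$.
\par\noindent (4) $x_i\gre_w$ is a combination, with positive coefficients, of
the classes $\gre_{s_kw}$ for which $k\in S$ and $w^{-1}\ga_k$ has class
$\bar\ga_i$.
\end{Prop}

\begin{proof}
Part (1) is the Levi-movability criterion \cite[Theorem 15]{BK}, written for
conormal spaces. Part (2) is \cite[Proposition 2.4]{RR}. Part (3) is observed
in \cite{Re2}. It follows from (1), since $\fu_u$ and $\fu^w$ are stable under
opposite Borel subgroups of $L_K$, and the product of these subgroups is dense.

In Chevalley's formula for the cup product of $x_i$ and $\gre_w$, a class
$\gre_{ws_\gb}$ of degree $\ell(w)+1$ has coefficient $\omega_i(\gb^\vee)$. We
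have $\chi(ws_\gb)-\chi(w)=\rho(w\gb^\vee)\gb$. This has class $\bar\ga_i$
exactly when $w\gb$ is simple and $\bar\gb=\bar\ga_i$, which gives (4).
\end{proof}

By (2), $R$ is graded by $\N^\Psi$. From now on, \emph{homogeneous} refers to
this multigrading, and \emph{graded} to the total degree. For
$\Sigma\subset\Psi$, the components with multidegree supported on $\Sigma$ form a
subalgebra $R[\Sigma]$, which we call a \emph{face}.

\subsection{The subalgebras attached to a mark}
For $j\in M$, let $J_j$ be the connected component of $K\cup\{j\}$ containing
$j$. The face $\cF_j=R[\Psi\cap\N\bar\ga_j]$ is spanned by the $\gre_v$ with
$v\in W_{J_j}\cap W^K$. Restriction to $P_{K\cup\{j\}}/P_K$ identifies it with
the degenerate ring of the diagram $J_j$ with the single mark $j$.

Let $\cE_j=R[\{\bar\ga_j\}]\subset\cF_j$. Following \cite{Ro}, we call $v$
\emph{horizontal} (for $j$) if $\gre_v\in\cE_j$. By Proposition
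\ref{p.basic}(4), $x_j^p$ is a positive combination of all horizontal classes of
degree $p$. The top degree of $\cE_j$ is therefore
$$
N_j=N(J_j,j)=\max\{p:x_j^p\ne0\}.
$$
We call the mark $j$ \emph{cominuscule} if it is a cominuscule node of $J_j$. In
that case $\cE_j=\cF_j=H^*(P_{K\cup\{j\}}/P_K)$, and $N_j$ is the dimension of
this variety.

The \emph{support} of $v$ is the set of nodes occurring in a reduced word. For
$v\neq e$ in $W_{J_j}\cap W^K$, it is connected and contains $j$.

\begin{Lem} \label{l.zero}
Let $i\ne j$ be marks and $v\in W_{J_j}\cap W^K$. Then $x_i\gre_v=0$ if the
support of $v$ contains a neighbor of $i$. Otherwise $x_i\gre_v$ is a nonzero
multiple of $\gre_{s_iv}$.
\end{Lem}

\begin{proof}
Since $v$ fixes $h_i$, only $k=i$ can contribute in Proposition
\ref{p.basic}(4), and it does so exactly when $\ga_i(vh_j)=0$. Following a
reduced word shows that $h_j-vh_j$ is a combination, with positive coefficients,
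of the $\ga_l^\vee$ with $l$ in the support of $v$. The lemma follows.
\end{proof}

Two marks form a \emph{link} if they are joined by a path with no mark in its
interior. The \emph{length} of the link is their distance in $S$. If $\{i,j\}$
is a link of length $b$, the product of the reflections along the path from $j$
to the neighbor of $i$ gives a Schubert class of degree $b$ in $\cF_j$ which is
killed by $x_i$.

\section{The splitting} \label{s.split}

\begin{proof}[Proof of Theorem \ref{t.split}]
Write $t=\tau t^0$ with $\tau\in(\C^*)^m$ and $t^0\in\{0,1\}^m$. By
\eqref{e.bk}, the map $\gre_w\mapsto\tau^{\chi(w)}\gre_w$ carries $\odot_{t^0}$
to $\odot_t$. We may therefore assume $t=t^0$. Put $h=\sum_{i\notin K}h_i$ and
$\mu(w)=\chi(w)(h)=\rho(h-wh)$. Then $\odot_t$ keeps exactly those terms of the
cup product for which $\mu$ is additive. The same description holds for
$\odot_0$ on $H^*(G/P_K)$.

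Each $w\in W^I$ is uniquely $uv$ with $u\in W^K$ and $v\in W_K\cap W^I$, and
$\mu(uv)=\mu(u)$. The function $\mu$ is strictly increasing for the Bruhat order
on $W^K$, since $u<u'$ implies that $uh-u'h$ is a nonzero sum of positive
coroots.

The pullback along $\pi:G/P\to G/P_K$ takes $\gre_u$ to $\gre_u$, so it embeds
$R_K$ in $(H^*(G/P),\odot_t)$. The $\gre_v$ span the subalgebra on which
$\mu=0$. Restriction to $P_K/P$ takes them to the Schubert basis and kills the
other Schubert classes, so this subalgebra is $H^*(P_K/P)$. It remains to prove
that $\gre_u\odot_t\gre_v=\gre_{uv}$.

Suppose $\gre_{u'v'}$ occurs in this product. Then $u'\ge u$ and
$\mu(u')=\mu(u)$, so $u'=u$. Over the open cell of $X_u$, the map
$\pi:X_{uv'}\to X_u$ is a trivial bundle whose fibers are translates of
$X_{v'}$. Hence $\pi^*\gre_u\cap[X_{uv'}]=[X_{v'}]$, and
$c_{u,v}^{uv'}=\delta_{v,v'}$.
\end{proof}

\section{Tensor factorizations} \label{s.tensor}

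In this section $R$ is any finite-dimensional commutative $\C$-algebra with a
\emph{positive grading}, that is, an $\N$-grading with $R^0=\C$. A factorization
$R=\cA_1\otimes\dots\otimes\cA_r$ is a family of subalgebras for which the
multiplication map is an isomorphism.

\begin{Lem} \label{l.homogeneous}
Let $R=\cA_1\otimes\dots\otimes\cA_r$.
\par\noindent (1) Each $\cA_a$ admits a positive grading.
\par\noindent (2) If a torus $T$ acts on $R$, some automorphism of $R$ takes all
the $\cA_a$ to $T$-stable subalgebras. If the $\cA_a$ are graded subalgebras and
$T$ preserves degrees, the automorphism can be chosen to preserve degrees.
\end{Lem}

\begin{proof}
(1) The algebra $\cA=\cA_a$ is local, with maximal ideal $\cA_+$, and there is an
algebra retraction $p:R\to\cA$. For $z\in\C$, let $\gamma_z$ act on $R^q$ by
$z^q$. The endomorphism $p\gamma_z$ of $\cA$ is the identity for $z=1$, hence is
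invertible for almost all $z$. It vanishes on $\cA_+$ for $z=0$. So $0$ lies in
the closure of $\Aut(\cA)$ in $\operatorname{End}(\cA_+)$, and therefore in the
closure of the identity component $\Gamma$.

Let $\Lambda$ be a Levi subgroup of $\Gamma$, and let $V$ be the sum of the
composition factors of the $\Gamma$-module $\cA_+$. The groups $\Gamma$ and
$\Lambda$ have the same image in $\operatorname{End}(V)$, and $0$ is in its
closure. By the Hilbert-Mumford criterion, some cocharacter of $\Lambda$ has only
positive weights on $V$, hence on $\cA_+$.

(2) Positive gradings of the factors define an action of $(\C^*)^r$ on $R$. The
subalgebra $\cA_a$ is the fixed algebra of the subtorus whose $a$-th coordinate
is $1$. Conjugate the image of $(\C^*)^r$ into a maximal torus of $\Aut(R)$
containing the image of $T$. The two actions then commute, so $T$ preserves
these fixed algebras. In the graded case, use the given gradings and work in
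the group of graded automorphisms.
\end{proof}

If $R$ is graded by $\N^\Psi$, the lemma lets us assume that a given
factorization is homogeneous. Since multidegrees are nonnegative, every face
then factors as well:
\begin{equation} \label{e.face}
R[\Sigma]=(R[\Sigma]\cap\cA_1)\otimes\dots\otimes(R[\Sigma]\cap\cA_r).
\end{equation}

\begin{Prop}[cf.~\cite{BD,Ho}] \label{p.unique}
Up to order, two factorizations of $R$ into indecomposable algebras differ by an
automorphism. If both are graded, the automorphism can be chosen to preserve
degrees.
\end{Prop}

\begin{proof}
Let $R=\bigotimes\cA_a=\bigotimes\cB_b$. Positive gradings of the $\cB_b$ give a
multigrading of $R$ for which each $\cB_b$ is a face. We may assume the $\cA_a$
are homogeneous for it. By \eqref{e.face}, each $\cB_b$ lies in some $\cA_a$.
Counting dimensions, $\cA_a$ is the product of the $\cB_b$ it contains, so it
equals one of them.
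\end{proof}

\section{Indecomposability} \label{s.indec}

We now assume that $G$ is simple of rank $n$. We begin with the ordinary cup
product, for which the argument is elementary.

\begin{Lem} \label{l.ordinary}
If $P\ne G$, the cup product ring $H^*(G/P)$ is indecomposable.
\end{Lem}

\begin{proof}
Suppose it is $\cA\otimes\cB$. We may take the factors to be graded, with top
degrees $a,b>0$. For $y\in\cA^1$ and $z\in\cB^1$ we have
$(y+z)^{a+b}=\binom{a+b}{a}y^az^b$. By the Weyl dimension formula, the polynomial
$\gl\mapsto\int\gl^{a+b}$ on $H^2(G/P)$ is a nonzero multiple of
$\prod\gl(\gb^\vee)$, where $\gb$ runs over the roots of the nilradical. Hence
$\cA^1$ and $\cB^1$ are nonzero, and each such $\gb^\vee$ vanishes on one of
them. Taking $\gb$ simple shows that both spaces are spanned by fundamental
weights. The highest coroot then vanishes on neither, a contradiction.
\end{proof}

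For the rest of the section, $R=R_K=\cA\otimes\cB$ is a homogeneous
factorization. The $x_i$ have distinct multidegrees, so each lies in $\cA$ or in
$\cB$.

\subsection{One mark: special cases} \label{ss.special}
Let $M=\{i\}$, $h=h_i$, and assume $x=x_i\in\cA$. We identify $\Psi$ with
$\{1,\dots,r\}$ by evaluating at $h$. Our aim is to show that $\cB=\C$ unless
$(S,i)$ is $(C_n,1)$ or $(G_2,2)$. Note that $(B_2,2)=(C_2,1)$.

In those two cases the cup product ring is $\C[x]/(x^{2p})$, with $p=n$ and
$p=3$ respectively. We have $r=2$, and $d_2$ is $0$ in degrees less than $p$ and
$1$ in the other degrees. Proposition \ref{p.basic}(2) gives
$R=\C[x]/(x^p)\otimes\C[y]/(y^2)$ with $\deg y=p$.

For $(G_2,1)$, the successive inversions take the values $1,3,2,3,1$ on $h$. So
$xR=x\cA\otimes\cB$ is spanned by the classes of degrees $1$ and $5$. If
$\cB\ne\C$, then $\cB$ has a basis in degrees $0,4$, and $\cA$ has top degree
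$1$. This gives $\dim R=4$, whereas $\dim R=6$.

For $(B_n,n)$ with $n\ge3$, the Schubert classes are indexed by strict
partitions, and $d_1$ is the number of parts. Let $q_1,\dots,q_n$ be the classes
with one part, and put $q_p=0$ for $p>n$. The cup product ring is generated by
the $q_p$, has the squarefree monomials as a basis, and satisfies the relations
$$
q_p^2+2\sum_{k=1}^{p-1}(-1)^kq_{p-k}q_{p+k}+(-1)^pq_{2p}=0
$$
(see \cite[Section 6]{Pr}). Comparing multidegrees, we see that in $R$ these
relations hold with the last term omitted, and $q_1\cdots q_n\ne0$. Since $d_1$
is a positive grading and the $q_p$ have distinct degrees, each $q_p$ lies in
$\cA$ or in $\cB$. No relation can contain a product of one generator from each
factor, since such products are linearly independent modulo $\cA+\cB$. Hence
$q_{p-1}$ and $q_{p+1}$ lie in the same factor for $1<p<n$. The relation
$q_2^2=2q_1q_3\ne0$ then puts all the $q_p$ in $\cA$. So $\cA$ contains the top
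class, and $\cB=\C$.

\subsection{One mark: the general case}
We keep this notation and exclude type $G_2$. Identify $w\in W^K$ with
$\gl=wh$, and call the numbers $\gl_k=\ga_k(\gl)$ its \emph{labels}. If
$\gl_k=p>0$, then $s_kw\in W^K$ has one more inversion than $w$, and that
inversion takes the value $p$ on $h$. So the horizontal elements are those
reached from $h$ by reflecting at labels equal to $1$.

The roots taking even values on $h$ form a root system $\Phi_{\rm ev}$, with
Weyl group $W_{\rm ev}\supset W_K$. We call the fibers of
$w\mapsto\Phi(w)\cap\Phi_{\rm ev}$ on $W^K$ \emph{blocks}. A block corresponds to
the set of all Weyl chambers in one chamber of $\Phi_{\rm ev}$, so every block
has $|W|/|W_{\rm ev}|$ elements. Reflecting at an odd label preserves the block.

Let $R_C$ be the span of a block $C$. The block $C_0$ of the identity spans the
face $\cO=R[\{p\in\Psi:p\text{ odd}\}]$. By Proposition \ref{p.basic}(2) and (3),
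\begin{equation} \label{e.blocks}
R=\bigoplus_C R_C\quad\text{as $\cO$-modules, with }\dim R_C=\dim\cO .
\end{equation}

\begin{Lem} \label{l.labels}
(1) Some horizontal element has no positive odd label.
\par\noindent (2) Every element of $C_0$ of length at most $n$ is horizontal.
\end{Lem}

\begin{proof}
If $r\le2$, all of $C_0$ is horizontal, and a longest element of $C_0$ satisfies
(1). So assume $r\ge3$.

For $(F_4,3)$, the elements of $C_0$ have labels $(0,0,1,0)$, $(0,2,-1,1)$ and
$(0,2,0,-1)$. For $(F_4,2)$, those of length at most $3$ have labels
\begin{gather*}
(0,1,0,0),\quad(1,-1,1,0),\quad(-1,0,1,0),\quad(1,1,-1,1),\\
(-1,2,-1,1),\quad(2,-1,0,1),\quad(1,1,0,-1),
\end{gather*}
and the fifth of these leads to $(-1,2,0,-1)$. This proves both parts for $F_4$.

In type $E$, an inversion of $v$ has height at most $\ell(v)$, while a root with
a coefficient at least $3$ has height greater than $8$. This gives (2). For (1),
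start from $h$ and reflect once at every node, moving away from $i$. Each
reflection is at a label $1$. Afterwards, the label at $k$ is one less than the
number of neighbors of $k$ which are farther from $i$. If $i=c$, the only
positive label is $\gl_c=2$, and we are done.

If $i$ is neither $c$ nor a tip, the labels are $1$ at $i$ and $c$, $-1$ at the
tips, and $0$ elsewhere. Let $Z$ be the path strictly between $c$ and the tip of
the leg containing $i$. Keep reflecting at labels $1$ in $Z$. The restriction to
$Z$ is a minuscule coweight of type $A$, so the process ends with all labels on
$Z$ nonpositive, and each end of $Z$ is used exactly once. The label at $c$
becomes $2$, and the label at that tip becomes $0$.

The only tip with $r\ge3$ is $i=0$ in $E_8$. In that case continue by reflecting
at $3,0,2,4,5,6$. Again the only positive label left is $\gl_c=2$.
\end{proof}

Call a block $C$ \emph{free} if $R_C$ is isomorphic to $\cO$ as a multigraded
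module, up to a shift.

\begin{Lem} \label{l.free}
We have $\cO\subset\cA$. To the elements of a homogeneous basis of $\cB$ there
correspond distinct free blocks, generated in the same multidegrees.
\end{Lem}

\begin{proof}
The element $x^{N_i}\in\cA$ has top degree in $\cE_i$, so \eqref{e.face} gives
$\cE_i\subset\cA$. Let $v$ be as in Lemma \ref{l.labels}(1). Then $\Phi(v)$ is
maximal among the inversion sets of elements of $C_0$. By Proposition
\ref{p.basic}(3), $\gre_v$ kills all elements of positive degree in $\cO$. Since
$\gre_v\in\cA$, we get $\cO\cap\cB=\C$, and \eqref{e.face} gives
$\cO\subset\cA$.

The components of $\cA$ outside $\cO$ form an ideal. Hence $\cO\otimes\cB$ is a
direct summand of the multigraded $\cO$-module $R$. The module $\cO$ is
indecomposable, so the last assertion follows from \eqref{e.blocks} and the
Krull-Schmidt theorem.
\end{proof}

\begin{Lem} \label{l.generator}
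Let $u$ be the shortest element of a free block $C$, and let $\gl=uh$. Then $\gl$
has exactly one odd label $\gl_j$, and $\gl_j=1$. Moreover, $\gl_k=0$ for every
$k\ne j$ such that $\ga_k$ is not longer than $\ga_j$.
\end{Lem}

\begin{proof}
The class $\gre_u$ generates $R_C$. Some label is odd, because some root is odd
on $\gl$. Each odd label gives an element of $C$ of length $\ell(u)+1$. Since
$\cO^1=\C x$, there is only one, and the label is $1$.

Let $j=k_1,\dots,k_p=k$ be the path from $j$ to $k$. Root lengths do not increase
along it. By induction on $p$, the labels at $k_2,\dots,k_{p-1}$ vanish. If we
reflect at $k_1,\dots,k_p$ in turn, the labels used are therefore
$1,\dots,1,\gl_k+1$. They are all odd, so $w=s_{k_p}\cdots s_{k_1}u$ lies in $C$.
Since $\gre_w\in\cO\gre_u$, we have $\Phi(u)\subset\Phi(w)$, and hence
$\ell(w)=\ell(u)+p$. Also $d(w)-d(u)=d(v)$ for some $v\in C_0$, necessarily of
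length $p\le n$. By Lemma \ref{l.labels}(2), $v$ is horizontal. Thus
$\gl_k+1=1$.
\end{proof}

\begin{Prop} \label{p.maximal}
If $M=\{i\}$ and $(S,i)$ is neither $(C_n,1)$ nor $(G_2,2)$, then $R$ is
indecomposable.
\end{Prop}

\begin{proof}
By Section \ref{ss.special} we may exclude $G_2$ and $(B_n,n)$. Let $\gl$ and $j$
be as in Lemma \ref{l.generator}.

Suppose first that $\ga_i$ is long, which includes the simply laced case. Then
some long root is odd on $\gl$. A long root has even coefficients at the short
simple roots, so $\ga_j$ is long. By Lemma \ref{l.generator}, $\gl=h_j$. This is
dominant, so $\gl=h$. Thus $C_0$ is the only free block, and $\cB=\C$ by Lemma
\ref{l.free}.

Next consider $(C_n,i)$ with $i<n$. In the usual coordinates,
$h=(1^i,0^{n-i})$. Lemma \ref{l.generator} allows only $\gl=h$ and
$\gl=(0^{n-i},(-1)^i)$. For the latter, $d_2$ takes its largest possible value.
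So if $\cB\ne\C$, then $\dim\cB=2$ and $d_2$ vanishes on $\cA$, whence $\cA=\cO$.
This gives $2^i\binom ni=\dim R=2\binom ni$, that is, $i=1$.

It remains to treat $F_4$ with $i=3,4$. Here only the labels at $3$ and $4$ can
be odd. So $x^2\gre_\gl\ne0$ exactly when $(\gl_3,\gl_4)$ is $(1,0)$ or $(0,1)$,
and these nonzero products are linearly independent. In Bourbaki's coordinates,
$\ga_3=e_4$, $\ga_4=\frac12(e_1-e_2-e_3-e_4)$ and $\rho=\frac12(11,5,3,1)$. The
points of $Wh$ in question, beginning with $h$, are
$$
\begin{array}{llll}
i=3:&(3,1,1,1),&(2,2,-2,0),&(2,-2,2,0),\\
&(-1,1,-3,1),&(-1,-3,1,1),&(-2,-2,-2,0);\\[2pt]
i=4:&(2,0,0,0),&(1,1,-1,1),&(1,-1,1,1),\\
&(0,0,-2,0),&(0,-2,0,0),&(-1,-1,-1,1).
\end{array}
$$
The grading $\mu=\sum p\,d_p=\rho(h-\gl)$ takes on them the values
$e\cdot\{0,2,3,7,8,10\}$, where $e=4$ for $i=3$ and $e=2$ for $i=4$. This set is
not the sum of a set of two integers and a set of three. Since
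$x^2R=x^2\cA\otimes\cB$, either $\cB=\C$, or $\dim\cB=6$ and $\mu$ reaches $10e$
on $\cB$. The maximum of $\mu$ on $R$ is $2\rho(h)=10e+2$. In the second case,
therefore, $\cA$ is spanned by $1,x,x^2$ and $\dim R=18$. But $\dim R$ is $96$ or
$24$.
\end{proof}

\subsection{Several marks}

\begin{proof}[Proof of Theorem \ref{t.factor}]
The cases $(C_n,1)$ and $(G_2,2)$ are the adjoint varieties in the statement, so
for (1) it remains to treat $|M|\ge2$. Call a mark $j$ exceptional if $(J_j,j)$
has type $(C_p,1)$ with $p\ge2$. At most one mark is exceptional. For every other
mark $j$, Proposition \ref{p.maximal} and \eqref{e.face} show that $\cF_j$ lies
in one factor. If $\{i,j\}$ is a link, then $x_i$ kills a nonzero element of
$\cF_j$, so $x_i$ lies in that same factor. Since $S$ is connected, all the $x_i$
lie in one factor, say $\cA$.

Suppose $j$ is exceptional and $\cF_j\not\subset\cA$. We have $x_j^{p-1}\ne0$ and
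$\dim\cF_j=2p$. By \eqref{e.face}, $\cF_j\cap\cB$ is spanned by $1$ and the
Schubert class $y$ of degree $p$ in $\cF_j$. The corresponding Weyl group element
has support $J_j$. By Lemma \ref{l.zero}, $x_iy=0$ for any mark $i$ linked to
$j$, which is impossible.

So $\cF_j\subset\cA$ for all $j\in M$. On the top class of $\cF_j$, the function
$d_{\bar\ga_j}$ takes its largest possible value, so it vanishes on $\cB$. But
every $w\ne e$ in $W^K$ has an inversion $\ga_j$ with $j\in M$. Hence $\cB=\C$,
proving (1).

Part (2) follows from (1), Theorem \ref{t.split}, Lemma \ref{l.ordinary} and
Proposition \ref{p.unique}.
\end{proof}

\section{Isomorphisms within the family} \label{s.iso}

We continue to assume that $G$ is simple of rank $n$. Most of this section is
devoted to the following result.

\begin{Thm} \label{t.rigid}
If $R_K$ and $R_{K'}$ are isomorphic as graded algebras, then an automorphism of
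the Dynkin diagram takes $K$ to $K'$.
\end{Thm}

\subsection{Invariants of the degenerate ring}
Objects attached to $K'$ carry a prime. Identify $R_K$ and $R_{K'}$ with one
graded algebra $R$. Its Poincar\'e polynomial determines the fundamental degrees
of $W_K$. So $K$ and $K'$ have the same value of $|W_K|$, the same value of
$\dim G/P_K$, and the same number of connected components.

The two multigradings give two tori of graded automorphisms of $R$. By conjugacy
of maximal tori, we may choose the identification so that they commute. Their
weight lines in $R^1$ then coincide. Thus there is a bijection $\gs:M\to M'$ with
$\C x_i=\C x'_{\gs i}$. It preserves the numbers $N_j$ and
$$
N_{ji}=\max\{p:x_j^px_i\ne0\}.
$$
If $\{i,j\}$ is a link, Lemma \ref{l.zero} shows that $N_{ji}$ is computed like
$N_j$ after deleting the neighbor of $i$ from $J_j$. It is $0$ if that neighbor
is $j$.

\begin{Lem} \label{l.distance}
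(1) If $j$ is cominuscule, then $\cE_j\subset\cE'_{\gs j}$. If $\gs j$ is also
cominuscule, equality holds.
\par\noindent (2) The bijection $\gs$ preserves links and their lengths.
\end{Lem}

\begin{proof}
(1) The algebra $\cE_j$ is stable under the second torus, and it satisfies
Poincar\'e duality with top class $x_j^{N_j}$. So it is spanned by
$d'$-homogeneous elements which divide $x_j^{N_j}$. These lie in the face
$\cE'_{\gs j}$. The second assertion follows by symmetry.

(2) We first check that every link $\{i,j\}$ contains a cominuscule mark. This is
clear if $J_i$ or $J_j$ has type $A$. Otherwise both diagrams contain the
multiple bond, or both contain $c$ and its three neighbors. The link is then
$\{1,4\}$ in $F_4$, or $\{1,j\}$ in $E_n$ with $5\le j\le7$. The mark $1$ is
cominuscule unless $j=7$, and in that case $7$ is cominuscule.

Let the link have length $b$, with $j$ cominuscule. Then $x_i$ kills a nonzero
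element of degree $b$ in $\cE_j\subset\cE'_{\gs j}$. By Lemma \ref{l.zero},
$\{\gs i,\gs j\}$ is a link of length at most $b$. The same argument applies to
$\gs^{-1}$.
\end{proof}

Call a mark $j$ \emph{plain} if $J_j$ contains neither $c$ nor a multiple bond.
Then $J_j$ is a path. Its two \emph{arms} start at $j$ and have $a$ and $b$
nodes, with $j$ counted in both. We have $\cE_j=H^*(\Gr(a,a+b))$ and $N_j=ab$.
The size of an arm pointing to a linked mark is the length of that link.
Consequently,
\begin{equation} \label{e.arms}
\text{if $|M|\ge2$ and $j$, $\gs j$ are plain, their corresponding arms have equal
sizes.}
\end{equation}

\subsection{Signed words}
Let $S$ have type $B_n$ or $C_n$, or type $D_n$ with $M\subset\{1,\dots,n-2\}$.
Let the marks be $i_1<\dots<i_k$. Put $a_p=i_p-i_{p-1}$ with $i_0=0$, and put
$b=a_k$ and $r=n-i_k$. Acting by signed permutations on the word
$1^{a_1}\cdots k^{a_k}0^r$ identifies $W^K$ with the set of words containing $r$
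zeros and, for each $p$, exactly $a_p$ letters $p$ or $\bar p$. We claim that
\begin{equation} \label{e.N}
N_{i_k}=\begin{cases}
\max(b,2)\,r+1&\text{in type $B$},\\
br&\text{in type $C$, if $r\ge1$},\\
\max(b,2)\,r&\text{in type $D$}.
\end{cases}
\end{equation}
To see this we may take $k=1$. A word is horizontal in type $C$ when no letter is
barred, and in types $B$ and $D$ when no letter other than the last nonzero one
is barred. In such a word, a zero contributes $2$ to the length if it follows a
barred letter. Otherwise it contributes the number of nonzero letters after it.
In type $B$ a barred letter contributes $1$ more. Maximizing gives \eqref{e.N}.

\subsection{One mark}
Let $M=\{i\}$. The node is cominuscule exactly when $N_i=\dim G/P_K$. In the
classical types, cominuscule nodes are separated up to symmetry by the
dimension in type $A$ and by $|W_K|$ in type $D$. For the other nodes,
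\eqref{e.N} determines $i(n-i)$. The dimension, which is
$2i(n-i)+\binom{i+1}2$ in types $B$, $C$ and $2i(n-i)+\binom i2$ in type $D$, then
determines $i$.

In $G_2$ we have $N_i=i$. In $F_4$, the order $|W_K|$ separates $1,4$ from $2,3$,
and $N_i=2$ exactly for the short nodes, by the proof of Lemma \ref{l.labels}. In
type $E$, the nodes up to symmetry give distinct orders $|W_K|$:
$$
\begin{array}{ll}
E_6:&72,\ 240,\ 720,\ 1920;\\
E_7:&288,\ 720,\ 1440,\ 3840,\ 5040,\ 23040,\ 51840;\\
E_8:&1440,\ 2880,\ 10080,\ 11520,\ 40320,\ 103680,\ 322560,\ 2903040.
\end{array}
$$

From now on $|M|\ge2$. In type $G_2$ there is nothing left to prove. In type $A$
all marks are plain, and the theorem follows from Lemma \ref{l.distance} and
\eqref{e.arms}.

\subsection{Types $B$ and $C$} \label{ss.BC}
If $\gs$ preserves the order of the marks, then $M=M'$, by \eqref{e.arms} applied
to $i_1$. Suppose that it reverses the order. For later use we also allow type
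$D$, with $M,M'\subset\{1,\dots,n-2\}$ and $b\ge2$.

Write $a=a_1$. The data of $M'$ are $(a',a_k,\dots,a_2)$ and $r'$, where
\begin{equation} \label{e.reverse}
a+r=a'+r',\qquad N_{i_k}=a'b .
\end{equation}
Let $y=x_{i_k}^{a'b}$ and $\Pi=a_2!\cdots a_{k-1}!$. We estimate $\dim yR$ in two
ways.

First use $K'$, and let $J$ be the diagram attached to its first mark. Suppose
$\gre'_{zu}$ occurs in $y\gre'_u$. Then $\Phi(zu)$ is the disjoint union of
$\Phi(u)$ and the set $\Theta$ of all roots in the class of that mark. So $u$ is
positive on the positive roots of $J$, and $\Phi(z)=u\Theta$. The set $\Theta$
spans the same space as the roots of $J$, and the span of an inversion set is
spanned by simple roots. Hence $u$ takes the simple roots of $J$ to simple roots.
This means that $1^{a'}2^b$ or $\bar2^b\bar1^{a'}$ occurs consecutively in the
word of $u$, possibly, in type $D$, after a change of sign of the last letter.
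Therefore $\dim yR\le U$ in types $B$, $C$ and $\dim yR\le2U$ in type $D$, where
$$
U=2^{\,n-a'-b-r'+1}\,\frac{(n-a'-b+1)!}{r'!\,\Pi}.
$$

Now use $K$. By Proposition \ref{p.basic}(4), if $r\ge1$ then multiplication by
$x_{i_k}$ moves only the letters $k,\bar k,0$. Its terms include the moves
$k0\to0k$ and $0\bar k\to\bar k0$ and, in type $B$, the barring of a final $k$.

Assume $r\ge1$ in type $C$ or $D$. By \eqref{e.N} and \eqref{e.reverse}, $a'=r$
and $r'=a$. The element $y$ does not kill a word in which $k^b0^r$ or
$0^r\bar k^b$ occurs consecutively. Two such words differ in their other letters
or in their multidegrees, so their products with $y$ are linearly independent.
There are $2^aU$ such words. This contradicts the upper bound, since $a\ge1$, and
$a=r'\ge2$ in type $D$.

In type $C$ we are left, by symmetry, with $r=r'=0$. By Lemma
\ref{l.distance}(1), the Lagrangian Grassmannian of $\C^{2b}$ then has the same
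Betti numbers as $\Gr(a',a'+b)$. The dimensions give $2a'=b+1$, and comparing
$H^4$ gives $a'=b=1$. Symmetrically, $a=a_2=1$.

In type $B$, equations \eqref{e.N} and \eqref{e.reverse} force $b=1$ and
$a'=2r+1$. Symmetrically $a_2=1$ and $a=2r'+1$, so $r=r'$. Suppose $r\ge1$. The
words ending in $k0^r$ have linearly independent products with $y$. As
$n\ge3r+2$, we obtain the contradiction
$$
\dim yR\ \ge\ 2^{\,n-r-1}\frac{(n-r-1)!}{(2r+1)!\,\Pi}\ \ge\
\frac{4^r}{r+1}\,U\ >\ U .
$$

In both types, the remaining case is that $1,2,n-1,n$ are marks and
$\gs i=n+1-i$. If $n\le4$, then $M=M'$. Otherwise we compare the ranks of $x_n$
and $x'_1$ on $R^2$. The first counts the $u\in W^K$ of length $2$ with $u\ga_n$
simple. These are the ones supported in $\{1,\dots,n-2\}$. The second counts the
$u\in W^{K'}$ of length $2$ with $u\ga_1$ simple. These are the ones supported in
$\{3,\dots,n\}$, together with $s_1s_2$. Elements of length $2$ and their
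descents depend only on the underlying graph of $S$. So the two ranks differ by
one, a contradiction.

\subsection{Type $F_4$}
For two marks $i<j$, the triple $(j-i,N_i,N_j)$ is
$$
\begin{array}{c|ccccc}
M&\{1,2\}&\{2,3\}&\{3,4\}&\{1,3\}&\{2,4\}\\ \hline
&(1,1,6)&(1,2,2)&(1,1,1)&(2,2,2)&(2,3,2)
\end{array}
$$
and $\{1,4\}$ is the only pair at distance $3$. So all pairs are separated. With
three marks, a link of length $2$ occurs exactly for $K=\{2\}$ and $K=\{3\}$, and
the value $N_j=3$ occurs only for $K=\{3\}$.

It remains to separate $K=\{1\}$ from $K=\{4\}$. In each ring the Schubert
classes of degree $2$ have distinct multidegrees, so our identification would
match them up to scalars. We write roots as strings of coefficients.

For $K=\{1\}$, the classes $\bar\ga_2,\bar\ga_3,\bar\ga_4$ contain $2,1,1$ roots.
So the only Schubert class of degree $2$ whose square could be nonzero is
$\gre_{s_3s_2}$. A term of that square would have inversion set
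$\{0100,1100,0110,1110\}$. This is not an inversion set, since $0110+1110$ is a
root. So all the squares vanish.

For $K=\{4\}$, take $u=s_2s_3$ and $w=s_3s_2s_4s_3$. Then
$$
\Phi(u)=\{0010,0120\},\qquad\Phi(w)=\{0010,0011,0120,0121\}.
$$
The two classes of roots involved span the $SL_2$-modules $\C^2$ and $S^2\C^2$.
Two general lines span the first, and three general squares span the second. By
Proposition \ref{p.basic}(1), $\tilde c_{uu}^w\ne0$. Hence the two rings are not
isomorphic.

\subsection{Types $D$ and $E$}
Call a link \emph{bent} if $c$ lies strictly between its ends. If $c$ is unmarked
and all three legs carry marks, the bent links form the unique triangle in the
graph of links. In every other case that graph is a tree, with at most one bent
link. All marks are plain except $c$, if it is marked, or else the innermost mark
of each marked leg. The \emph{outer arm} of a mark $j\ne c$ is the part of $J_j$
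running from $j$ away from $c$.

\begin{Lem} \label{l.bent}
The bijection $\gs$ preserves bent links.
\end{Lem}

\begin{proof}
We may assume the graph of links is a tree. We show that a link of length $b$ is
bent if and only if $bN_{ji}<(b-1)N_j$ for some ordering $i,j$ of its ends.

Suppose the link is not bent. We may assume $b>1$. The roots of class
$\bar\ga_j$ are the weights of a module $\C^b\otimes V$, where $SL_b$ corresponds
to the nodes between $i$ and $j$. They fall into $b$ rows, and the last row
consists of the roots involving the neighbor of $i$. For horizontal $v$, the
space $\fu_v$ is stable under the negative Borel subgroup of $SL_b$. So at most
$\ell(v)/b$ inversions lie in the last row. The others form the inversion set of
a horizontal element for the diagram with that neighbor deleted. Hence
$bN_{ji}\ge(b-1)N_j$.

Suppose the link is bent, and let $l$ be the length of the unmarked leg. If $i$
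is adjacent to $c$ and the outer arm of $j$ has size $a$, then $N_j=a(b+l)$ and
$N_{ji}=a(b-1)$. If neither end is adjacent to $c$, the link is $\{1,5\}$,
$\{1,6\}$ or $\{1,7\}$ in $E_n$. We then have $(N_1,N_{15})=(8,4)$,
$(N_1,N_{16})=(16,8)$ or $(N_7,N_{71})=(12,6)$ respectively. The strict
inequality holds in each case.
\end{proof}

We finish the proof of Theorem \ref{t.rigid} in four cases.

\noindent\emph{Case 1: $c$ and at least two legs are marked.}
We claim that $\gs c=c$. If three legs are marked, $c$ is the only trivalent
vertex of the tree of links, and the claim is clear. Otherwise $c$ has two links,
of lengths $a\le b$, and $a\le2$. Let $i$ be the other end of the first. Since
$M'$ has no bent link, a mark $\gs c\ne c$ with two links is plain. This would
give $N_c=ab$ and $N_{ci}=(a-1)b$. But the unmarked leg gives $N_c\ge2b$, and
also $N_{ci}\ge2b$ when $a=2$. This proves the claim.

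All other marks are plain. By \eqref{e.arms}, $\gs$ matches the marked legs with
legs of the same lengths, marked in the same way, so it extends to a diagram
automorphism.

\noindent\emph{Case 2: each of $M$ and $M'$ lies in the union of $c$ and one leg.}
Suppose $\gs$ takes the outermost mark to the outermost mark. By \eqref{e.arms},
corresponding marks have equal distances from the two tips. Delete the $s\ge2$
nodes from the tip to the innermost mark. The two remaining diagrams have Weyl
groups of the same order. When more than one leg is possible, the remaining
diagrams are as follows, with $E_3=A_2A_1$, $E_4=A_4$ and $E_5=D_5$:
$$
\begin{array}{ll}
D_n,\ s=2:&A_1A_{n-3},\quad D_{n-2};\\
E_n,\ s=2:&A_2A_{n-4},\quad A_{n-2},\quad E_{n-2};\\
E_n,\ s=3:&A_1A_{n-4},\quad E_{n-3}.
\end{array}
$$
The orders agree only for legs of equal length, as required.

Suppose instead that $\gs$ reverses the order. Let $j$ be the innermost mark of
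$M$, let $b$ be the length of its link, and let $a'$ be the size of the outer arm
of $\gs j$. Then $N_j=a'b$. In type $E$, the diagram $J_j$ contains a path with
arms of sizes $b$ and $3$, so $a'\ge3$. The same holds with $M$ and $M'$
exchanged, and hence $M,M'\subset\{3,4,5\}$. If they differ, they are $\{3,4\}$
and $\{4,5\}$ in $E_8$, and then $K$ and $K'$ have different numbers of
components.

In type $D$, if $b=1$, then $j$ is cominuscule and gives a quadric of even
dimension or $\Gr(2,n)$, whereas $\gs j$ gives a projective space. This
contradicts Lemma \ref{l.distance}(1). So $b\ge2$. Then both $M$ and $M'$ lie in
$\{1,\dots,n-2\}$, and this was excluded in Section \ref{ss.BC}.

\noindent\emph{Case 3: there are three bent links.}
Their lengths determine the distances from their ends to $c$. Let $i$ be a mark
on a leg of length one. Then $\gs i$ is also adjacent to $c$. For each of the two
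other innermost marks $j$, the number $N_{ji}$ is the size of the outer arm of $j$
times the distance from $j$ to $c$. So these outer arms are preserved. Together
with \eqref{e.arms}, this matches two legs and their marks. The third legs then
both have length one.

\noindent\emph{Case 4: there is exactly one bent link.}
Let $b$ be its length. Write $M=X\sqcup Y$ according to the two marked legs, with
$|X|\le|Y|$. Then $\gs X\sqcup\gs Y$ is the corresponding partition of $M'$.

If $|X|\ge2$, the type is $E$, and both $M$ and $M'$ lie in the chain and contain
$1$ and $2$. If $\gs$ preserves the order, then $M=M'$. If not, both sets equal
$\{1,2,b+2,b+3\}$.

Suppose $X=\{i\}$ and $|Y|\ge2$. By \eqref{e.arms}, $Y$ and $\gs Y$ have the same
distances from the tips of their legs. If these legs have equal length, we may
assume $Y=\gs Y$. Then $i$ and $\gs i$ are equally far from $c$. If they differ,
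both are adjacent to $c$, since one of their legs has length one. Either both are
tips, and a symmetry exchanges them, or $K$ and $K'$ have different numbers of
components.

If the legs of $Y$ and $\gs Y$ have different lengths, we may assume that the
type is $E_7$ or $E_8$, with $Y=\{1,2\}$ and $\gs Y=\{n-2,n-1\}$. Then $b\ge3$ and
$i=b+2$, so $2$ is a spin node of $J_2=D_{b+1}$ and $N_2=\binom{b+1}2$. On the
other hand, $N'_{n-2}$ is $b+2$, $b+1$ or $2b$ according as $\gs i$ is $0$, $2$
or $1$, and in the last case $b\ge4$. Each value is less than $N_2$, a
contradiction.

Finally let $|M|=2$. In type $D$, a length $b\ge3$ determines $M$ up to symmetry.
For $b=2$, the diagram $K$ is $A_{n-2}$ or $A_2A_{n-4}$. These have different
numbers of components unless $n=4$, where triality applies. In type $E$, the
possible pairs and the values of $|W_K|/(b!\,(n-b-2)!)$ are
$$
\begin{array}{ccccc}
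\{0,b+2\}&\{2,b+2\}&\{1,b+1\},\ b\ge3&\{0,2\},\ b=2&\{0,1\},\ b=3\\ \hline
(b+1)(b+2)&2(b+1)&2^{b-1}(n-b-1)&(n-2)(n-3)&4\binom{n-1}4
\end{array}
$$
where the first two columns require $b\le n-3$. For fixed $n\le8$ and $b$, the
only coincidences occur for $n=6$. They are $\{0,4\}$ with $\{0,2\}$, $\{0,5\}$
with $\{0,1\}$, and $\{2,5\}$ with $\{1,4\}$, and all three come from the diagram
automorphism. This completes the proof of Theorem \ref{t.rigid}. \qed

\subsection{The Belkale-Kumar family}

\begin{proof}[Proof of Theorem \ref{t.classify}]
Conditions (a) and (b) are sufficient by Theorem \ref{t.split}. Conversely,
suppose the two algebras are isomorphic, and put $K=K(s)$ and $K'=K(t)$.

Suppose $K=S\ne K'$. By Lemma \ref{l.ordinary} the algebra is indecomposable, so
Theorem \ref{t.split} gives $K'=I$. The image of an ample class is then an
element of degree one in $R_I$ with nonzero top power. Comparing multidegrees, we
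see that the highest root has class $\bar\ga_j$ for some $j$. So $G/P$ is
cominuscule, contrary to hypothesis. We may therefore assume that $K$ and $K'$ are
both proper subsets of $S$.

Let $\zeta$ be a root of unity whose order is the Coxeter number of $G$. That
number is a fundamental degree of $W$, and it exceeds all fundamental degrees of
$W_K$. So the Poincar\'e polynomial of $R_K$ vanishes at $\zeta$, and that of
$H^*(P_K/P)$ does not. Hence exactly one factor in Theorem \ref{t.factor}(2) has
Poincar\'e polynomial vanishing at $\zeta$. It is $R_K$ if $R_K$ is
indecomposable, and $\C[y]/(y^2)$ otherwise. By Proposition \ref{p.unique}, this
factor is the same graded algebra for $s$ and for $t$.

If it has no element of degree one, then $K$ and $K'$ both give the exceptional
case of Theorem \ref{t.factor}(1), so $K=K'$. Otherwise $R_K\cong R_{K'}$, and
Theorem \ref{t.rigid} gives (a). The products of the remaining factors are also
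isomorphic, which is (b).
\end{proof}

\begin{thebibliography}{EG2}

\bibitem[BK]{BK} P.~Belkale and S.~Kumar, \emph{Eigenvalue problem and a new
product in cohomology of flag varieties}, Invent. Math. \textbf{166} (2006),
185--228.

\bibitem[BD]{BD} R.~Body and R.~Douglas, \emph{Tensor products of graded algebras
and unique factorization}, Amer. J. Math. \textbf{101} (1979).

\bibitem[EG1]{EG1} S.~Evens and W.~Graham, \emph{The Belkale-Kumar cup product and
relative Lie algebra cohomology}, with an appendix joint with E.~Richmond,
arXiv:1104.1415.

\bibitem[EG2]{EG2} S.~Evens and W.~Graham, \emph{The relative Hochschild-Serre
spectral sequence and the Belkale-Kumar product}, arXiv:1201.0380.

\bibitem[Ho]{Ho} C.~Horst, \emph{A cancellation theorem for Artinian local
algebras}, Math. Ann. \textbf{276} (1986/87), 657--662.

\bibitem[Pr]{Pr} P.~Pragacz, \emph{Algebro-geometric applications of Schur $S$- and
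$Q$-polynomials}, in Topics in Invariant Theory, Lecture Notes in Math.
\textbf{1478}, Springer, 1991.

\bibitem[Re1]{Re1} N.~Ressayre, \emph{Multiplicative formulas in cohomology of
$G/P$ and in quiver representations}, arXiv:0812.2122.

\bibitem[Re2]{Re2} N.~Ressayre, \emph{Distributions on homogeneous spaces and
applications}, arXiv:1709.09406.

\bibitem[RR]{RR} N.~Ressayre and E.~Richmond, \emph{Branching Schubert calculus and
the Belkale-Kumar product on cohomology}, arXiv:0909.0865.

\bibitem[Ri]{Ri} E.~Richmond, \emph{A multiplicative formula for structure
constants in the cohomology of flag varieties}, arXiv:0812.1856.

\bibitem[Ro]{Ro} C.~Robles, \emph{Schubert varieties as variations of Hodge
structure}, arXiv:1208.5453.

\end{thebibliography}

\end{document}
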